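\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tod}{\overset{d}{\longrightarrow}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sinc}{sinc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
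\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Real roots of random trigonometric polynomials at all scales]{Universality and fluctuations of real roots of random trigonometric polynomials at all scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_n(t)=\sum_{k=1}^n(\xi_k\sin(kt)+\eta_k\cos(kt))$, where the vectors $(\xi_k,\eta_k)$ are independent and identically distributed. We prove that local universality of the number of real zeros holds if and only if the coefficients lie in the strict domain of attraction of the isotropic normal law. For all such coefficients we find the asymptotic distribution of the number of zeros in intervals of any location and any length up to the full period. This gives a necessary and sufficient condition for universality at each mesoscopic scale. It also gives the central limit theorem for the total number of real zeros under a finite fourth moment, which is necessary, and stable limit laws for heavier tails. No density or symmetry is assumed.
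\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the real zeros of
\[
X_n(t)=\sum_{k=1}^n\bigl(\xi_k\sin(kt)+\eta_k\cos(kt)\bigr)=\Im\sum_{k=1}^n\zeta_k\e^{\ii kt},\qquad t\in\R,
\]
where the $\zeta_k=\xi_k+\ii\eta_k$ are independent copies of a random vector $\zeta$ in $\C=\R^2$ which is not a.s.\ zero. Let $Z$ be the centered stationary Gaussian process with covariance function $\sinc t=(\sin t)/t$. Iksanov, Kabluchko and Marynych \cite{IKM}, settling a conjecture of Aza\"is et al.\ \cite{ADLNP}, showed that if $\zeta$ is centered with unit covariance matrix and $T$ is fixed, then the number of zeros of $X_n$ in any interval of length $T/n$ converges in law to the number of zeros of $Z$ in $[0,T]$.

Later work added rates of convergence and correlation functions under stronger moment assumptions \cite{CP,NV}. Angst, Mansanarez, Pham and Poly \cite{AMPP} recently treated a uniformly located window for independent symmetric coefficients in any stable domain of attraction, including the normal one. Less is known on long intervals. The mean number of zeros is universal \cite{Fl}, and the number of zeros is concentrated under suitable assumptions \cite{NZ}. The variance depends on the fourth moment of the coefficients. This was discovered by Bally, Caramellino and Poly \cite{BCP} and extended by Do, Nguyen and Nguyen \cite{DNN} to general laws with sufficiently many moments. For Gaussian coefficients there is the central limit theorem of Granville and Wigman \cite{GW}; see also \cite{ADL,AL,HSW}. To the best of our knowledge, no such theorem was known for non-Gaussian coefficients, for example Rademacher ones. The closest results are the central limit theorem of Angst and Poly \cite{AP} for regular functionals of $X_n$, and that of Aguirre and Nguyen \cite{AN} for zeros of Weyl polynomials with subgaussian coefficients.

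Our purpose is to remove the restriction to fixed $T$ from the theorem of \cite{IKM} without adding any moment assumption. We find exactly which laws of $\zeta$ give local universality (Theorem~\ref{t:local}), exactly how fast $T$ may grow before universality fails (Theorem~\ref{t:meso}), and the distribution of the number of zeros for all growing $T$ (Theorem~\ref{t:main}). The central limit theorem (Theorem~\ref{t:clt}) is a consequence.

Here is an outline of the argument. After conditioning on the largest coefficient, all errors can be measured in powers of one small parameter. We replace the number of zeros by a smoothed Kac integral and subtract from the integrand its Hermite expansion up to a large degree $D$. The polynomial part is treated by cumulants. The remainder is almost orthogonal to all polynomials of degree at most $D$. Therefore every term of the Edgeworth expansion of its covariance at two distant points is negligible, and these terms never have to be computed.

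Several ingredients come from earlier work. The Hermite expansion of Gaussian zero counts is due to Slud \cite{Sl} and Kratz and Le\'on \cite{KL}, and was applied to $X_n$ in \cite{AL}. Its use for non-Gaussian nodal fluctuations was proposed in \cite{AP}, where the link between the kurtosis and the second Hermite coefficient appears. Two-point Edgeworth expansions underlie \cite{BCP,DNN}. Our bound on characteristic functions is a variant of those of Konyagin and Schlag \cite{KS} and Cook and Nguyen \cite{CN}, and uses their differencing idea. Exceptional intervals are handled by Jensen's formula, as in \cite{NV,NZ}.

Section~\ref{s:main} contains the statements. In Section~\ref{s:poly} we study the values and the polynomial functionals of $X_n$, and in Section~\ref{s:zeros} we pass to zeros and prove the theorems. Two deterministic lemmas are deferred to the Appendix.

We write $\tod$ for convergence in distribution and $d_K(A,A')=\sup_x|\P[A\le x]-\P[A'\le x]|$. The letter $G$ denotes a standard normal variable independent of everything else.

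\section{Main results}\label{s:main}

\subsection{Coefficients from the normal domain of attraction}
Let $N_f(I)$ be the number of zeros of $f$ in $I$, with multiplicities, and put $N_0(I)=0$. It is known \cite{Sl,AL} that $\sigma^2=\lim_{T\to\infty}T^{-1}\Var N_Z[0,T]$ exists and
\begin{equation}\label{e:cltZ}
T^{-1/2}\Bigl(N_Z[0,T]-\frac{T}{\pi\sqrt3}\Bigr)\tod\sigma G .
\end{equation}
Numerically, $2\pi\sigma^2\approx0.558$; see \cite{GW}. Our basic condition is that for some $b_n>0$,
\begin{equation}\label{e:H}
\frac1{b_n}\sum_{k=1}^n\zeta_k\tod\Gamma,\qquad \Gamma\text{ centered Gaussian},\quad \E|\Gamma|^2=2,\quad \E\Gamma^2=2\beta .
\end{equation}
Here $|\beta|\le1$, and $\beta=0$ means that $\Gamma$ has unit covariance matrix. The assumption of \cite{IKM} quoted above corresponds to $b_n=\sqrt n$ and $\beta=0$.

\begin{theorem}\label{t:local}
Let the law of $\zeta$ be arbitrary. The convergence
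\[
N_{X_n}[s_n,s_n+T/n]\tod N_Z[0,T]
\]
holds for every $T>0$ and every real sequence $(s_n)$ if and only if \eqref{e:H} holds with $\beta=0$.
\end{theorem}

In the rest of this section, $(I_n)$ is any sequence of compact intervals with
\[
|I_n|\le2\pi,\qquad T_n:=n|I_n|\to\infty .
\]

\begin{theorem}\label{t:meso}
Assume \eqref{e:H} with $\beta=0$, and let $|I_n|\to0$. Then
\[
d_K\bigl(N_{X_n}(I_n),N_Z[0,T_n]\bigr)\to0
\]
if and only if
\begin{equation}\label{e:crit}
n\,\E\min\bigl(1,\,T_n|\zeta|^4/b_n^4\bigr)\to0 .
\end{equation}
\end{theorem}

\begin{remark}
For a unit covariance matrix, \eqref{e:crit} reads $\E\min(n,|I_n||\zeta|^4)\to0$. So universality holds at all mesoscopic scales exactly when $\E|\zeta|^4<\infty$. For $2<p<4$, it holds at $T_n=n^{2-4/p}$ exactly when $\P[|\zeta|>x]=o(x^{-p})$.
\end{remark}

The next theorem is the principal result. It shows that the law of $\zeta$ affects the number of zeros only through one sum of independent variables. Put $w(u)=3u^2-1$ and
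\[
Q_n=\frac{T_n}{4\pi\sqrt3\,b_n^2}\sum_{k=1}^nw\Bigl(\frac kn\Bigr)|\zeta_k|^2,\qquad
\tau_n^2=\sigma^2-\frac{(1+|\beta|^2)\,T_n}{15\pi^2n}.
\]

\begin{theorem}\label{t:main}
Assume \eqref{e:H}, and suppose that either $\beta=0$ or $I_n\subset[0,\pi]$ for all $n$. Then $\tau_n^2\ge\sigma^2-2/(15\pi)>0$ and
\[
d_K\Bigl(N_{X_n}(I_n),\ \frac{T_n}{\pi\sqrt3}+\tau_n\sqrt{T_n}\,G+Q_n\Bigr)\to0 .
\]
\end{theorem}

\begin{remark}
To interpret $Q_n$, take a stationary Gaussian process with spectral mass $|\zeta_k|^2$ at the frequencies $\pm k/n$. Its density of zeros is $\pi^{-1}(\sum(k/n)^2|\zeta_k|^2/\sum|\zeta_k|^2)^{1/2}$, and $Q_n/T_n$ is the first order term of this expression around $1/(\pi\sqrt3)$.
\end{remark}

\subsection{Coefficients with finite variance}

\begin{theorem}\label{t:clt}
Let $\E\zeta=0$, $\E|\zeta|^2=2$ and $\E\zeta^2=2\beta$. Suppose that $|I_n|\to\ell\in[0,2\pi]$ and that either $\beta=0$ or $I_n\subset[0,\pi]$ for all $n$. If $\E|\zeta|^4<\infty$, then
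\[
T_n^{-1/2}\Bigl(N_{X_n}(I_n)-\frac{T_n}{\pi\sqrt3}\Bigr)\tod
\mathcal N\Bigl(0,\ \sigma^2+\frac{\ell}{60\pi^2}\bigl(\E|\zeta|^4-8-4|\beta|^2\bigr)\Bigr),
\]
and the limit is non-degenerate. If $\E|\zeta|^4=\infty$ and $\ell>0$, then no centering makes $T_n^{-1/2}N_{X_n}(I_n)$ tight.
\end{theorem}

For independent Rademacher $\xi_k,\eta_k$ this gives
\[
n^{-1/2}\bigl(N_{X_n}[0,2\pi]-2n/\sqrt3\bigr)\tod\mathcal N(0,\,2\pi\sigma^2-4/15),
\]
in agreement with the variance found in \cite{DNN}. The cases $\beta=\pm1$ are the pure sine and cosine polynomials.

\begin{corollary}\label{c:stable}
Let $\zeta$ be centered with unit covariance matrix, and let $\P[|\zeta|^2>x]\sim cx^{-\alpha}$ with $c>0$ and $1<\alpha<2$. Then
\[
\frac{N_{X_n}[0,2\pi]-2n/\sqrt3}{(cn)^{1/\alpha}}\tod\frac1{2\sqrt3}\int_0^1(3u^2-1)\dd\mathcal L(u),
\]
where $\mathcal L$ is the centered stable L\'evy process with L\'evy measure $\alpha x^{-\alpha-1}\dd x$ on $(0,\infty)$.
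\end{corollary}

Intermediate orders of this kind were suggested, for the variance, by simulations reported in \cite[Remark~1.8]{AMPP}. Our results concern distributions; we do not claim convergence of variances.

\section{Gaussian approximation of random trigonometric polynomials}\label{s:poly}

\subsection{A triangular array}
Conditioning on the largest coefficient will lead to the following setting, which is in force until Section~\ref{ss:proofs}. All objects depend on $n$, which may run through a subsequence. Let $Y$ be the entire function given on $\R$ by
\[
Y(t)=\Im\sum_{k=1}^nz_k\e^{\ii kt/n}.
\]
For one index $\kappa$, with $\liminf\kappa/n>0$, the coefficient $z_\kappa=v$ is deterministic. The others are independent copies of a variable $z$. Let $J$ be a compact interval of length $T\le2\pi n$. We assume that for some $a\to0$,
\begin{gather}
|v|\le a,\qquad|z|\le a,\qquad n\E|z|^4\le a^4,\qquad T\ge a^{-4},\label{e:A1}\\
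n\E z\to0,\qquad n\E|z-\E z|^2=2,\qquad\beta_n:=\tfrac n2\E(z-\E z)^2\to\beta,\label{e:A2}
\end{gather}
and that either $\beta=0$ or $J\subset[0,\pi n]$. Define $\tau_n$ as before, with $T_n=T$, and put
\[
B=Ta^2,\qquad Q=\frac T{4\pi\sqrt3}\sum_{k=1}^nw(k/n)|z_k|^2 .
\]

\begin{proposition}\label{p:array}
If $Q/B\tod Q_\infty$ and $\tau_n\sqrt T/B\to\lambda$, then
\[
B^{-1}\bigl(N_Y(J)-T/(\pi\sqrt3)\bigr)\tod Q_\infty+\lambda G.
\]
\end{proposition}

All estimates below are for large $n$. The constants $C,c>0$ may depend on fixed parameters such as $K,p,D,m$, but not on $n$ or on the points considered. By \eqref{e:A1}, \eqref{e:A2} and the Cauchy--Schwarz inequality,
\begin{equation}\label{e:mom}
B\ge\sqrt T\ge a^{-2},\quad \frac1n\le Ca^4,\quad n\E|z|^3\le Ca^2,\quad n\E|z|^j\le a^j\quad(j\ge4).
\end{equation}
Note that $\sum_kw(k/n)=O(1)$. Hence $Q/B$ is a sum of independent uniformly bounded terms, and it has bounded mean and variance. The same is true of $Y^{(j)}(t)$, uniformly in $j\ge0$ and $t\in\R$. All these variables therefore have uniformly bounded exponential moments.

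Put $\br t=1+\dist(t,2\pi n\Z)$. For a fixed polynomial $p$ and any $n'\le n$, summation by parts gives
\begin{equation}\label{e:ker}
\Bigl|\frac1n\sum_{k\le n'}p(k/n)\e^{\ii kt/n}\Bigr|\le\frac C{\br t}.
\end{equation}
Since $\br t\le Cn$, the bound remains true if the term $k=\kappa$ is omitted.

Let $R=\lfloor a^{-1/1000}\rfloor$. Call $t\in\R$ \emph{good} if $\br{qt}\ge1/a$ for $q=1,\dots,R$. Call $(s,t)$ a \emph{far pair} if $s,t$ are good and both $\br{s-t}$ and $\br{s+t}$ are at least $R$. Cut $J$ into \emph{cells} of length $1$ and at most one shorter cell at the end. A cell is good if it has length $1$ and all its points are good. Let $\cG$ be the union of the good cells. Each $q$ excludes $O(q)$ subintervals of $J$ of length at most $2/(qa)$, so
\begin{equation}\label{e:bad}
\text{at most $CR/a$ cells are not good.}
\end{equation}

\subsection{The joint law at two points}
Let $V=(V_1,V_2)=(Y,\sqrt3Y')$ and $V^Z=(Z,\sqrt3Z')$. Then $V_j(t)=\Im\sum_kz_kp_j(k/n)\e^{\ii kt/n}$ with $p_1=1$ and $p_2(u)=\ii\sqrt3u$. By \eqref{e:A2} and \eqref{e:ker}, uniformly in good $t$,
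\begin{equation}\label{e:mean}
\E V_j(t)=\Im\bigl(vp_j(\kappa/n)\e^{\ii\kappa t/n}\bigr)+o(a)=O(a).
\end{equation}
For all real $s,t$ we have
\begin{equation}\label{e:cov}
\Cov(V(s),V(t))=r_n(s-t)+O\bigl(|\beta_n|/\br{s+t}\bigr),
\end{equation}
where the matrix $r_n(t)$ has entries $n^{-1}\Re\sum_{k\ne\kappa}p_i(k/n)\overline{p_j(k/n)}\e^{\ii kt/n}$. These are Riemann sums for the entries of $r(t)=\Cov(V^Z(t),V^Z(0))$. Thus $r(0)$ is the identity matrix and
\begin{equation}\label{e:rn}
|r_n(t)|\le C/\br t,\qquad|r_n(t)-r(t)|\le C(1+|t|)/n.
\end{equation}

Let $\gamma_d$ be the standard Gaussian measure on $\R^d$. For a locally Lipschitz function $F$ put $[F]_p=\operatorname{ess\,sup}_x(|F(x)|+|\nabla F(x)|)(1+|x|)^{-p}$. In the next two proofs, $\varphi$ is the characteristic function of $\mathbf V=(V(s),V(t))$. We write $\mathbf V-\E\mathbf V=\sum_{k\ne\kappa}\mathbf x_k$, where the $\mathbf x_k$ are independent and centered, $|\mathbf x_k|\le Ca$ and $\sum\E|\mathbf x_k|^3\le Ca^2$.

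\begin{lemma}\label{l:near}
If $s,t$ are good and $|s-t|\le R$, then
\[
\bigl|\E F(V(s),V(t))-\E F(V^Z(s),V^Z(t))\bigr|\le C_p\,a^{1/9}[F]_p .
\]
\end{lemma}

\begin{proof}
We have $\br{s+t}\ge\br{2s}-R\ge1/(2a)$. By \eqref{e:mean}--\eqref{e:rn}, the means and covariances of the two vectors differ by $O(a)$. Replacing the $\mathbf x_k$ one at a time by Gaussian vectors with the same covariances changes $\varphi(\theta)$ by at most $Ca^2|\theta|^3$ in total. So the two characteristic functions differ by at most $Ca(1+|\theta|)^3$. Apply Lemma~\ref{l:smooth} with $\Lambda=a^{-1/9}$ and $\eps=Ca\Lambda^3$.
\end{proof}

\begin{lemma}\label{l:far}
For every $K\ge1$ there is $D_0(K)$ with the following property. For every far pair $(s,t)$ there is a polynomial $P$ of degree at most $D_0(K)$, with coefficients bounded by $C_K$, such that for all $p$ and $F$,
\[
\Bigl|\E F(V(s),V(t))-\int FP\dd\gamma_4\Bigr|\le C_{K,p}\,a^K[F]_p .
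\]
\end{lemma}

\begin{proof}
The covariance matrix of $\mathbf V$ differs from the identity by $O(1/R)$. Let $g(\theta)=\varphi(\theta)\e^{\theta\cdot\theta/2}$, an entire function on $\C^4$. For complex $|\theta|\le R^{1/2}$, expanding each $\log\E\e^{\ii\theta\cdot\mathbf x_k}$ to second order gives
\[
\log g(\theta)=O\bigl(a|\theta|+|\theta|^2/R+a^2|\theta|^3\bigr)=O(1).
\]
By Cauchy's estimates, the Taylor polynomial $g_0$ of $g$ of degree $D_0$ has bounded coefficients, and $|g-g_0|\le CR^{-D_0/4}$ for $|\theta|\le R^{1/4}$. Choose $D_0=D_0(K)$ so that this is $O(a^{6K})$. The function $g_0(\theta)\e^{-|\theta|^2/2}$ on $\R^4$ is the Fourier transform of $P\dd\gamma_4$ for a polynomial $P$ of the required kind.

Now let $\theta$ be real with $R^{1/4}\le|\theta|\le a^{-K}$. Take an independent copy $z'$ of $z$ and put $\alpha=\frac{z-z'}{2\pi}(\theta_1,\ii\sqrt3\theta_2,\theta_3,\ii\sqrt3\theta_4)$. We use Lemma~\ref{l:arith}, with its notation, and the inequality $1-\cos2\pi x\ge8\|x\|^2$. They give
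\[
|\varphi(\theta)|^2=\prod_{k\ne\kappa}\E\cos(2\pi u_k(\alpha))\le\exp\bigl(-cn\,\E\min(1,|z-z'|^2R^{1/2})\bigr)=\e^{-4cR^{1/2}},
\]
because $|z-z'|^2R^{1/2}\le1$. Both $\varphi$ and $g_0\e^{-|\theta|^2/2}$ are thus smaller than any power of $a$ in this range. So they differ by $O(a^{6K})$ on the whole ball $|\theta|\le a^{-K}$, and Lemma~\ref{l:smooth} with $\Lambda=a^{-K}$ finishes the proof.
\end{proof}

Every good $s$ belongs to a far pair, because the unsuitable $t$ occupy measure $O(R/a)=o(n)$ in a period. Apply Lemma~\ref{l:far} with $K=24$ and $F(x)=(2-|x_1|/\eps)_+$ to obtain
\begin{equation}\label{e:small}
\P[|Y(s)|\le\eps]\le C\eps\qquad\text{for good $s$ and }\eps\ge a^{12}.
\end{equation}

\subsection{Limit theorem for polynomial functionals}
Let $H_j$ be the monic Hermite polynomials. The part of degree $q$ in the formal Hermite expansion of the Kac integrand $\delta_0(x)|y|/\sqrt3$ is
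\[
\Phi_q(x,y)=\frac1{\sqrt{6\pi}}\sum_{j+l=q}\frac{H_j(0)\,\E[|G|H_l(G)]}{j!\,l!}H_j(x)H_l(y).
\]
It vanishes for odd $q$, and
\[
\Phi_0=\frac1{\pi\sqrt3},\qquad\Phi_2(x,y)=\frac{H_2(y)-H_2(x)}{2\pi\sqrt3}.
\]
Define
\[
\Pi_D=\sum_{q=0}^D\Phi_q,\quad S_D=\int_\cG(\Pi_D-\Phi_0)(V(t))\dd t,\quad
\sigma_q^2=\int_\R\E[\Phi_q(V^Z(t))\Phi_q(V^Z(0))]\dd t .
\]
The last integrand is $F_q(r(t))$, where $F_q$ is a homogeneous polynomial of degree $q$ in the matrix entries. Since $r(t)=O(1/|t|)$, the integral converges for $q\ge2$. We write $\cum_m$ for the $m$th cumulant.

\begin{lemma}\label{l:cum}
For fixed $D\ge2$ and $m\ge1$,
\[
\cum_m(S_D)=\cum_m(Q)+\ind_{\{m=2\}}\,T\Bigl(\sum_{q=2}^D\sigma_q^2-\frac{(1+|\beta|^2)T}{15\pi^2n}\Bigr)+o(B^m).
\]
\end{lemma}

\begin{proof}
\emph{Diagrams.} By multilinearity, we have to integrate over $\cG^m$ the joint cumulants of the variables $H_{j_i}(V_1(t_i))H_{l_i}(V_2(t_i))$, $1\le i\le m$, where $j_i+l_i\ge2$. Attach to the \emph{vertex} $i$ the following \emph{legs}: $j_i$ copies of $V_1(t_i)$ and $l_i$ copies of $V_2(t_i)$. The joint cumulant is a sum, over the partitions of the legs that connect all vertices, of the product of the values of the blocks. The value of a block is the joint cumulant of its legs, with one exception. For a \emph{loop}, meaning a block of two legs of the same vertex, the corresponding entry of the identity matrix is subtracted. This is the moment--cumulant formula combined with $\sum_jH_j(x)y^j/j!=\e^{xy-y^2/2}$.

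In a block of size $j\ge3$, expand each leg using $\Im y=(y-\bar y)/(2\ii)$. This gives each leg a sign. For fixed signs, the value is a joint cumulant of $j$ variables, each equal to $z$ or $\bar z$, multiplied by $\sum_{k\ne\kappa}p(k/n)\e^{\ii kL/n}$. Here $p$ is a polynomial and the linear form $L$ is the signed sum of the times of the legs. A \emph{diagram} is a connecting partition together with such signs. By \eqref{e:mom}--\eqref{e:rn}, the values on $\cG^m$ are bounded by constant multiples of
\[
\begin{array}{ll}
a&\text{for a singleton},\\
\br{2t_i}^{-1}\le a&\text{for a loop at }i,\\
\br{t_i-t_{i'}}^{-1}+\br{t_i+t_{i'}}^{-1}&\text{for a pair joining }i\ne i',\\
a^2\br L^{-1}&\text{for a triple},\\
a^j\br L^{-1}&\text{for a block of size }j\ge4.
\end{array}
\]
Call a triple \emph{full} if every vertex it meets has a non-zero coefficient in $L$. Any other triple has $L=\pm t_i$ for some $i$, so its value is $O(a^3)$.

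\smallskip\noindent\emph{Power counting.} Let $\cV_1$ be the set of vertices that meet a block of size two. Let $\cV_2$ consist of the other vertices that meet a full triple, and let $\cV_3$ be the rest. The blocks of size two form a graph on $\cV_1$. In each component select a spanning tree, or one loop if the component is a single vertex. Then select full triples one at a time, each meeting a vertex of $\cV_2$ not met before, until $\cV_2$ is covered. The number of selected blocks is $\varrho\ge|\cV_1|/2+|\cV_2|/3$.

The selected blocks can be ordered so that each involves a variable absent from its predecessors. Integrate these variables in reverse order. For a fixed integer $h\ne0$, uniformly in $s$,
\[
\int_J\br{ht+s}^{-1}\dd t\le C\log T\le CTa^4\log(1/a).
\]
Hence the diagram contributes $O(T^ma^E\log^\varrho(1/a))$. Here $E$ equals $4\varrho$, plus $2/3$ for each leg in a full triple, plus $1$ for each leg that is neither in a full triple nor in a block of size two. Every vertex has at least two legs, so
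\[
E\ge2|\cV_1|+\tfrac83|\cV_2|+2|\cV_3|\ge2m .
\]
The contribution is $o(B^m)$ unless $E=2m$. Equality forces the following: $\cV_2$ is empty, all legs of $\cV_1$ lie in blocks of size two, each component of $\cV_1$ has two vertices, and each vertex of $\cV_3$ has two legs. By connectedness, two cases remain.

\smallskip\noindent\emph{Case 1: $m=2$ and all blocks have size two.} A diagram with a loop contributes $O(aT\log T)=o(B^2)$. The others add up to
\[
\sum_{q=2}^D\iint_{\cG^2}F_q\bigl(\Cov(V(s),V(t))\bigr)\dd s\dd t .
\]
We have $\iint_{J^2}\br{s\pm t}^{-2}\le CT$, and $\iint_{J^2}\br{s+t}^{-2}\le C\log T$ if $J\subset[0,\pi n]$. By the Cauchy--Schwarz inequality, the error term in \eqref{e:cov} therefore contributes $o(T)$. For fixed $M$, the region $\br{s-t}>M$ contributes $O(T/M)$. In the complementary region $|s-t|\le M$, except on a set of measure $O(M^2)$, and $r_n\to r$ uniformly on $[-M,M]$. Since $|J\setminus\cG|=o(T)$, letting $M\to\infty$ shows that Case~1 gives $T\sum_{q=2}^D\sigma_q^2+o(B^2)$.

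\smallskip\noindent\emph{Case 2: all vertices lie in $\cV_3$ and come from $\Phi_2$.} Now $\varrho=0$, so the bound above is $O(B^m)$. If a block of size at least three has $L\not\equiv0$, integrating its factor $\br L^{-1}$ improves the bound by a factor $O(a^{-1}T^{-1}\log T)=o(1)$. Otherwise, every vertex meeting such a block has both legs in it, with opposite signs. By connectedness, we are left with two singletons if $m=1$, and with a single block if $m\ge2$.

Let $m=1$. We have $\int_\cG\e^{2\ii\kappa t/n}\dd t=o(T)$, so \eqref{e:mean} gives the contribution
\[
\int_\cG\frac{(\E V_2(t))^2-(\E V_1(t))^2}{2\pi\sqrt3}\dd t=\frac{Tw(\kappa/n)|v|^2}{4\pi\sqrt3}+o(B)=\E Q+o(B).
\]
Let $m\ge2$. Each vertex yields the factor $(|p_2|^2-|p_1|^2)/(4\pi\sqrt3)=w/(4\pi\sqrt3)$, so the contribution is
\begin{equation}\label{e:block}
\Bigl(\frac{|\cG|}{4\pi\sqrt3}\Bigr)^mc_m\sum_{k\ne\kappa}w(k/n)^m,
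\end{equation}
where $c_m$ is the joint cumulant of $m$ copies of $z$ and $m$ copies of $\bar z$.

Expand $c_m$ and $\cum_m(|z|^2)$ into products of moments. The terms with one factor agree. A moment of order $j$ is $O(1/n)$ if $j=2$ and $O(a^{j-1}/n)$ otherwise. So a product of $l\ge2$ moments of total order $2m$ is $O(a^{2m+2l-4}/n)$, with an extra factor $a$ unless all orders equal $2$. It follows that
\[
c_m=\cum_m(|z|^2)-\ind_{\{m=2\}}\bigl((\E|z|^2)^2+|\E z^2|^2\bigr)+o(a^{2m}/n).
\]
The bracket is asymptotic to $4(1+|\beta|^2)/n^2$, and $\int_0^1w^2=4/5$. Therefore \eqref{e:block} equals $\cum_m(Q)-\ind_{\{m=2\}}(1+|\beta|^2)T^2/(15\pi^2n)+o(B^m)$, as required.
\end{proof}

\section{Convergence of zeros}\label{s:zeros}

\subsection{Smoothed numbers of zeros}
For $0<\delta\le1/2$ let $\chi_\delta(x)=\delta^{-1}(1-|x|/\delta)_+$ and $\Phi^\delta(x,y)=\chi_\delta(x)|y|/\sqrt3$. For $f=Y$ or $f=Z$ put
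\[
N_f^\delta(A)=\int_A\Phi^\delta(f,\sqrt3f')\dd t=\int\chi_\delta(u)\,\#\{t\in A:f(t)=u\}\dd u .
\]
Let $W(t)=1+\sum_{j\ge0}2^{-j}|f^{(j)}(t)|$. Every moment of $W(t)$ is bounded uniformly in $t$ and $n$. By Taylor's formula, $|f^{(j)}(t+y)|\le2^jW(t)\e^{2|y|}$ for $y\in\C$. Jensen's formula on the disk of radius $\e M$ around $t$ then gives, for $|u|\le1$ and $M>0$,
\begin{equation}\label{e:jensen}
N_{f-u}[t-M,t+M]\le2\e M+\log\frac{2W(t)}{|f(t)-u|}.
\end{equation}
Call $\Delta=[t,t+1]$ \emph{$\delta$-regular} if $W(t)\le\delta^{-1/4}$ and $|f|>\delta$ at both endpoints of $\Delta$ and at all critical points of $f$ in $\Delta$. On such an interval $f$ takes all values in $[-\delta,\delta]$ equally often, with non-zero derivative. Hence $N_f^{\delta'}(\Delta)=N_f(\Delta)$ for all $\delta'\le\delta$.

\begin{lemma}\label{l:reg}
Let either $f=Y$, $\Delta$ a good cell and $\delta\ge a^{12}$, or $f=Z$ and $\Delta$ any unit interval. Then
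\[
\P[\Delta\text{ is not $\delta$-regular}]\le C\delta^{1/4},\qquad\|N_f^\delta(\Delta)\|_{L^p}\le C_p\log(1/\delta).
\]
Moreover, $\|N_Z^\delta(\Delta)-N_Z(\Delta)\|_{L^2}\le C\delta^{1/16}\log(1/\delta)$.
\end{lemma}

\begin{proof}
We have $\P[W(t)>\delta^{-1/4}]\le C\delta^{1/4}$. Take a grid of $O(\delta^{-1/2})$ points in $\Delta$, with mesh at most $\delta^{1/2}$, containing the endpoints. If $W(t)\le\delta^{-1/4}$ and $\Delta$ is not $\delta$-regular, then Taylor's formula gives $|f|\le C\delta^{3/4}$ at some grid point. By \eqref{e:small}, or the boundedness of the Gaussian density, this has probability $O(\delta^{1/4})$.

Integrating \eqref{e:jensen} against $\chi_\delta$ gives $N_f^\delta(\Delta)\le C+\log W(t)+\log(1/\delta)$, which proves the second bound. By \eqref{e:jensen}, $N_Z(\Delta)$ has all moments. The last claim now follows from $\|X\ind_A\|_{L^2}\le\|X\|_{L^4}\P[A]^{1/4}$.
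\end{proof}

\begin{lemma}\label{l:kac}
For $\delta=a^{12}$, $(N_Y(J)-N_Y^\delta(\cG))/B\to0$ in probability.
\end{lemma}

\begin{proof}
Call a cell exceptional unless it is both good and $\delta$-regular. The two counts agree on non-exceptional cells. By \eqref{e:bad} and Lemma~\ref{l:reg}, the expected number of exceptional cells is $O(R/a+Ta^3)=o(B/\log(1/a))$. By H\"older's inequality, their expected contribution to $N_Y^\delta(\cG)$ is $O(Ta^{5/2}\log(1/a))=o(B)$.

With probability tending to one, some cell is non-exceptional. Then each maximal run of $M$ exceptional cells is adjacent to a $\delta$-regular cell $[t,t+1]$, where $W(t)/|Y(t)|\le\delta^{-5/4}$. By \eqref{e:jensen}, the run contains at most $CM\log(1/a)$ zeros. Summing over the runs completes the proof.
\end{proof}

\subsection{The process $Z$}
The following facts are essentially known \cite{AL,KL,Sl}; we include a proof in the form we need. Let
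\[
\rho_j^D=N_Z[j,j+1]-\int_j^{j+1}\Pi_D(V^Z(t))\dd t,\qquad\eps_D=\sum_{j\in\Z}|\E\rho_0^D\rho_j^D| .
\]

\begin{lemma}\label{l:Z}
We have $\eps_D\to0$ as $D\to\infty$, and $\sigma^2=\sum_{q\ge2}\sigma_q^2>\sigma_2^2=2/(15\pi)$.
\end{lemma}

\begin{proof}
Each Hermite coefficient of $\Phi^\delta$ of degree $q$ differs from the corresponding coefficient of $\Phi_q$ by $O_q(\delta)$. Projecting the $L^2$ convergence of Lemma~\ref{l:reg} onto the Wiener chaoses gives the orthogonal expansion $\rho_j^D=\sum_{q>D}\int_j^{j+1}\Phi_q(V^Z(t))\dd t$. In particular, each term of $\eps_D$ tends to zero.

Since $H_j(0)^2\le j!$, Parseval's identity for $|y|$ gives $\int\Phi_q^2\dd\gamma_2\le1$. Let $\psi(t)=O(1/|t|)$ be the largest absolute row or column sum of $r(t)$. If $\psi(t)\le1$, Arcones' inequality \cite[Lemma~1]{Ar} states that $|F_q(r(t))|\le\psi(t)^q\int\Phi_q^2\dd\gamma_2$. Hence $|\E\rho_0^D\rho_j^D|\le C/(1+j^2)$ uniformly in $D\ge1$. Dominated convergence gives $\eps_D\to0$, and the formula for $\sigma^2$ follows by orthogonality.

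Plancherel's identity gives $\int_\R(\sinc^{(j)})^2=\pi/(2j+1)$, so
\[
\sigma_2^2=\frac1{6\pi^2}\int_\R\bigl(9(\sinc'')^2-6(\sinc')^2+\sinc^2\bigr)=\frac2{15\pi}.
\]
In the spectral representation of $Z$, the variable $\Phi_4(V^Z(t))$ is a Wiener--It\^o integral over $[-1,1]^4$ with kernel $g(u)\e^{\ii t(u_1+\dots+u_4)}$. Here $g$ is a symmetric polynomial, and $g(0)\ne0$ is the coefficient of $H_4(x)$ in $\Phi_4$. So $\sigma_4^2$ is a positive multiple of the integral of $|g|^2$ over the section $u_1+\dots+u_4=0$ of the cube, which is positive.
\end{proof}

\subsection{Proof of Proposition~\ref{p:array}}
Put $\Psi^\delta=\Phi^\delta-\Pi_D$. The next lemma is the central estimate.

\begin{lemma}\label{l:rem}
There is an absolute constant $C_0$ such that, for $\delta=a^{12}$ and every fixed $D\ge D_0(53)$,
\[
\limsup_{n\to\infty}B^{-2}\,\E\Bigl(\int_\cG\Psi^\delta(V(t))\dd t\Bigr)^2\le C_0\eps_D .
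\]
\end{lemma}

\begin{proof}
\emph{Far pairs.} For every monomial $h$ of degree at most $D$ we have $\int\Psi^\delta h\dd\gamma_2=O(\delta)$. Apply Lemma~\ref{l:far} with $K=53$ to $F=\Psi^\delta\otimes\Psi^\delta$, for which $[F]_{2D}\le C\delta^{-4}$. The integral of $F$ against each monomial of $P$ factorizes and is $O(\delta^2)$. So for every far pair,
\[
|\E[\Psi^\delta(V(s))\Psi^\delta(V(t))]|\le C\delta^2+Ca^{53}\delta^{-4}\le Ca^5 .
\]
Group the cells into stretches of $R$ consecutive cells, the last possibly shorter. Let $\cG_j$ be the part of $\cG$ in the $j$th stretch and $\Xi_j=\int_{\cG_j}\Psi^\delta(V(t))\dd t$. Since $T\le2\pi n$, for each $j$ there are at most $C_1$ indices $j'$ such that $\cG_j\times\cG_{j'}$ contains a pair which is not far; here $C_1$ is absolute. Consequently,
\begin{equation}\label{e:stretch}
\E\Bigl(\sum_j\Xi_j\Bigr)^2\le C_1\sum_j\E\Xi_j^2+CT^2a^5 .
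\end{equation}

\smallskip\noindent\emph{A single stretch.} Put $\delta_1=R^{-20}$. We make three replacements in $\Xi_j$.

First, replace $\delta$ by $\delta_1$. The two smoothed counts agree on $\delta_1$-regular cells, so by Lemma~\ref{l:reg} the $L^2$ error is $O(R\delta_1^{1/16}\log(1/a))=o(1)$.

Second, replace $V$ by $V^Z$. By Lemma~\ref{l:near}, the second moment changes by $O(R^2\delta_1^{-4}a^{1/9})=O(R^{82}a^{1/9})=o(1)$.

Third, replace $N_Z^{\delta_1}$ by $N_Z$. By Lemma~\ref{l:reg}, the $L^2$ error is again $o(1)$.

By stationarity, the resulting variable is distributed as a sum of at most $R$ distinct $\rho_i^D$, so its second moment is at most $R\eps_D$. Hence $\E\Xi_j^2\le2R\eps_D+o(1)$ uniformly in $j$. There are at most $2T/R$ stretches, $T\le B^2$ and $T^2a^5=aB^2$. The lemma now follows from \eqref{e:stretch}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:array}]
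Passing to a subsequence, assume that $T/B^2\to\mu\in[0,1]$. Since $Q/B$ has bounded exponential moments, its cumulants converge to those of $Q_\infty$, which also has exponential moments. Lemma~\ref{l:cum} and the method of moments give
\[
S_D/B\tod Q_\infty+\lambda_DG,\qquad\lambda_D^2=\lambda^2-\mu\sum_{q>D}\sigma_q^2 .
\]
Here $\lambda_D^2\ge0$ by Lemma~\ref{l:Z}, because $(1+|\beta|^2)T/n\le2\pi$. By Lemma~\ref{l:kac} and \eqref{e:bad}, with $\delta=a^{12}$,
\[
N_Y(J)-\frac T{\pi\sqrt3}=S_D+\int_\cG\Psi^\delta(V(t))\dd t+o_\P(B).
\]
Let $n\to\infty$ and then $D\to\infty$. The claim follows from Lemmas~\ref{l:Z} and~\ref{l:rem}, since $\lambda_D\to\lambda$.
\end{proof}

\subsection{Proofs of Theorems~\ref{t:local}, \ref{t:meso}, \ref{t:main} and~\ref{t:clt}}\label{ss:proofs}
Put $\hat\zeta=b_n^{-1}\zeta\ind_{\{|\zeta|\le b_n\}}$. By the classical convergence criterion for null arrays \cite[Chapter~15]{Ka}, condition \eqref{e:H} is equivalent to
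\begin{equation}\label{e:H2}
n\P[|\zeta|>\eps b_n]\to0\ \ (\eps>0),\quad n\E\hat\zeta\to0,\quad n\E|\hat\zeta|^2\to2,\quad n\E\hat\zeta^2\to2\beta .
\end{equation}
In particular, $b_n^2\ge cn$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
The bound on $\tau_n$ follows from Lemma~\ref{l:Z}.

\smallskip\noindent\emph{Conditioning.} On an enlarged probability space, take i.i.d.\ pairs $(\zeta_k,U_k)$ with $U_k$ uniform on $(0,1)$ and $|\zeta_k|=h(U_k)$ for a non-increasing function $h$. Let $\kappa\le n$ be the index of the smallest $U_k$. Given $(\zeta_\kappa,U_\kappa)=(y_n,u_n)$, the index $\kappa$ is uniform, and the other coefficients are i.i.d.\ with the law of $\zeta_1$ given $U_1>u_n$. The variables $nU_\kappa$ are tight, and $\zeta_\kappa/b_n\to0$ in probability. The Kolmogorov distance is at most the mean of the conditional distances. So it suffices to show that the conditional distance tends to zero for deterministic sequences with $u_n=O(1/n)$ and $|y_n|=h(u_n)=o(b_n)$.

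On $\{U_1>u_n\}$ we have $|\zeta_1|\le|y_n|\le b_n$. Taking $\zeta=\zeta_1$, for every $\eps>0$,
\[
n\E[|\hat\zeta|\ind_{\{U_1\le u_n\}}]\le\eps nu_n+n\P[|\zeta|>\eps b_n].
\]
So the left-hand side tends to zero, and the last three limits in \eqref{e:H2} survive the conditioning. We can therefore divide all coefficients by some $b_n'\sim b_n$ so that \eqref{e:A2} holds, with $|z|\le|v|\to0$ for $v=y_n/b_n'$. Take $J=nI_n$ and
\[
a^4=\max\bigl(1/T,\ |v|^4,\ n\E|z|^4\bigr).
\]
Then \eqref{e:A1} holds, $a\to0$, $N_{X_n}(I_n)=N_Y(J)$ and $Q_n=(b_n'/b_n)^2Q$.

\smallskip\noindent\emph{Passage to the limit.} Let $Q'$ be defined like $Q/B$, but with $n$ independent copies of $z$. It is tight, and omitting one term changes it by $O(1/(na^2))=o(1)$ in $L^1$. Passing to a subsequence, assume that
\[
Q'\tod Q_\infty',\qquad|v|^2/a^2\to\nu,\qquad\tau_n\sqrt T/B\to\lambda .
\]
Write $\kappa=\lceil n\omega\rceil$ with $\omega$ uniform on $(0,1)$. Apply Proposition~\ref{p:array} for each fixed $\omega$, and then average. Both $(N_{X_n}(I_n)-T/(\pi\sqrt3))/B$ and $(\tau_n\sqrt TG+Q_n)/B$ converge in law to the sum of independent terms
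\[
Q_\infty'+\lambda G+\frac{\nu\,w(\omega)}{4\pi\sqrt3}.
\]
This law has no atoms if $\lambda>0$ or $\nu>0$. If $\lambda=\nu=0$, then $|z|=o(a)$ uniformly, $Ta^4\to\infty$ and $n\Var|z|^2=a^4-O(1/n)\sim a^4$. In that case $Q_\infty'$ is non-degenerate normal by Lindeberg's theorem. Thus the limiting distribution function is always continuous, and both distribution functions converge to it uniformly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:meso}]
Here $\tau_n\to\sigma$. By Theorem~\ref{t:main} and \eqref{e:cltZ}, universality is equivalent to $\tau_nG+Q_n/\sqrt{T_n}\tod\sigma G$. By characteristic functions, this is equivalent to
\begin{equation}\label{e:deg}
\sum_{k=1}^nw(k/n)x_k\to0\text{ in probability},\qquad\text{where }x_k=\sqrt{T_n}\,|\zeta_k|^2/b_n^2 .
\end{equation}
The summands form a null array. The variable $\hat x=x_1\ind_{\{x_1\le1\}}$ satisfies $\E\hat x\le\sqrt{T_n}\,\E|\hat\zeta|^2=o(n^{-1/2})$, and $\sum_kw(k/n)=O(1)$. So the degenerate convergence criterion shows that \eqref{e:deg} holds if and only if $n\P[x_1>\eps]\to0$ for all $\eps>0$ and $n\Var\hat x\to0$. As $n(\E\hat x)^2\to0$, this is equivalent to $n\E\min(1,x_1^2)\to0$, which is \eqref{e:crit}.
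\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:clt} and Corollary~\ref{c:stable}]
Apply Theorem~\ref{t:main} with $b_n=\sqrt n$. If $\E|\zeta|^4<\infty$, Lindeberg's theorem shows that $Q_n/\sqrt{T_n}$ is asymptotically centered normal with variance
\[
\frac\ell{48\pi^2}\Var|\zeta|^2\int_0^1w^2=\frac\ell{60\pi^2}(\E|\zeta|^4-4).
\]
Adding $\lim\tau_n^2>0$ gives the stated variance.

If $\E|\zeta|^4=\infty$, Fatou's lemma shows that the characteristic function $\phi$ of $|\zeta|^2$ satisfies $(1-|\phi(u)|^2)/u^2\to\infty$ as $u\to0$. For $\ell>0$, the characteristic function of $Q_n/\sqrt{T_n}$ then tends to zero at every non-zero point. This excludes tightness under any centering.

In Corollary~\ref{c:stable} the Gaussian term is negligible, and the stable functional limit theorem for the partial sums of $|\zeta_k|^2-2$, with summation by parts, gives the limit of $Q_n/(cn)^{1/\alpha}$.
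\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
\emph{Sufficiency.} This is the argument of \cite{IKM} after a truncation. Assume \eqref{e:H2}. With probability tending to one, $b_n^{-1}X_n(s_n+\cdot/n)$ is unchanged when the coefficients are truncated at $b_n$. For the truncated function $\E W(0)$ is bounded, which gives tightness in the space of entire functions. Lindeberg's theorem identifies the limit as $Z$ when $\beta=0$. For $s_n=0$ and any $\beta$, the limit is the centered Gaussian process $Z_\beta$ with covariance
\[
\sinc(s-t)-g(s+t),\qquad g(x)=\Re\Bigl(\beta\int_0^1\e^{\ii ux}\dd u\Bigr).
\]
On a compact interval where the limiting variance is positive, the limit a.s.\ has only simple zeros and none at the endpoints. Hence the numbers of zeros converge in law; see \cite[Section~4]{IKM}.

\smallskip\noindent\emph{Necessity: the tails.} Assume local universality, and put $m_2(x)=\E[|\zeta|^2\ind_{\{|\zeta|\le x\}}]$. We claim that $x^2\P[|\zeta|>x]=o(m_2(x))$. Otherwise there are $A>0$ and $x_j\to\infty$ such that $m_2(x_j)\le Ax_j^2\P[|\zeta|>x_j]$. Let $\eps=1/(40A)$ and $n=\lceil\eps/\P[|\zeta|>x_j]\rceil$. Consider the event that exactly one of $\zeta_1,\dots,\zeta_n$ exceeds $x_j$ in modulus and that its index $k$ is at least $0.9n$. Its probability tends to $\eps\e^{-\eps}/10$.

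Fix $T$, and condition on this event, on $k$ and on $\zeta_k$. In $[\pi,\pi+T/n]$, the $k$th term of $X_n$ has $M\ge0.9T/\pi-1$ extrema, of alternating signs and modulus greater than $x_j$. The sum $\sum_{l\ne k}\e^{\ii lt}$ is bounded on this interval. So at each of its points the sum of the other terms has second moment at most
\[
(n+C)\,m_2(x_j)/\P[|\zeta|\le x_j]\le2A\eps x_j^2=x_j^2/20
\]
for large $j$. By Markov's inequality, with conditional probability at least $1/2$ this sum reaches modulus $x_j$ at no more than $M/10$ of the extrema. Then $X_n$ has at least $0.8M-1$ zeros in the interval. Letting $j\to\infty$, we get $\P[N_Z[0,T]\ge0.72T/\pi-2]\ge\eps\e^{-\eps}/20$ for all $T$. This contradicts \eqref{e:cltZ}, since $0.72>1/\sqrt3$.

\smallskip\noindent\emph{Necessity: the mean.} The claim implies that $m_2$ is slowly varying and that $x\E[|\zeta|\ind_{\{|\zeta|>x\}}]=o(m_2(x))$; see \cite[Sections~VIII.9 and~XVII.5]{Fe}. In particular $\E|\zeta|<\infty$. By the law of large numbers, $n^{-1}X_n(t/n)\to\Im(\E\zeta\int_0^1\e^{\ii ut}\dd u)$ locally uniformly, a.s. If $\E\zeta\ne0$, there is thus a fixed interval in which $X_n(\cdot/n)$ eventually has no zeros, contrary to universality. So $\E\zeta=0$. Choosing $b_n$ with $nm_2(b_n)/b_n^2\to2$, we obtain the first three relations in \eqref{e:H2}.

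\smallskip\noindent\emph{Necessity: isotropy.} Suppose that $n\E\hat\zeta^2\to2\beta$ along a subsequence. By the first part of the proof, $N_{Z_\beta}(I)$ and $N_Z(I)$ have the same law for every compact interval $I$ far enough from the origin. Equating their Kac--Rice densities gives, for large $x$,
\[
(1-g)(\tfrac13-g'')-(g')^2=\tfrac13(1-g)^2 .
\]
Since $g,g',g''$ are $O(1/x)$, it follows that $g/3-g''=O(x^{-2})$. On the other hand, integration by parts gives $g/3-g''=\Im(\beta(4\e^{\ii x}-1))/(3x)+O(x^{-2})$. Hence $\beta=0$, and \eqref{e:H2} holds with $\beta=0$ along the full sequence.
\end{proof}

\section{Appendix}

The first lemma replaces Cram\'er's condition in the proof of Lemma~\ref{l:far}. We use the notation of Section~\ref{s:poly} and write $\|u\|=\dist(u,\Z)$.

\begin{lemma}\label{l:arith}
Let $(s,t)$ be a far pair, $x=s/n$ and $y=t/n$. For $\alpha\in\C^4$ put
\[
u_k(\alpha)=\Im\bigl((\alpha_1+\alpha_2k/n)\e^{\ii kx}+(\alpha_3+\alpha_4k/n)\e^{\ii ky}\bigr).
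\]
For every $K\ge1$ there is $c_K>0$ such that, for large $n$ and all $|\alpha|\le a^{-K}$,
\[
\sum_{k\le n,\,k\ne\kappa}\|u_k(\alpha)\|^2\ge c_K\,n\min(1,|\alpha|^2).
\]
\end{lemma}

\begin{proof}
We have $|u_k(\alpha)|\le2|\alpha|$ for $k\le n$, so we may include the term $k=\kappa$. When $u_k^2$ is expanded, the oscillating terms have frequencies $2x$, $2y$ and $x\pm y$. By \eqref{e:ker} their sum over $k\le n/2$ is $O(n|\alpha|^2/R)$. The remaining terms are $\frac12|\alpha_1+\alpha_2k/n|^2+\frac12|\alpha_3+\alpha_4k/n|^2$. Hence
\begin{equation}\label{e:l2}
\sum_{k\le n/2}u_k(\alpha)^2\ge cn|\alpha|^2\qquad\text{for all }\alpha\in\C^4 .
\end{equation}
We have $u_{k+h}(\alpha)=u_k(S^h\alpha)$, where $S^h$ is block diagonal with blocks
\[
\e^{\ii hx}\begin{pmatrix}1&h/n\\0&1\end{pmatrix},\qquad\e^{\ii hy}\begin{pmatrix}1&h/n\\0&1\end{pmatrix}.
\]
By symmetry assume that $|(\alpha_1,\alpha_2)|\ge|\alpha|/2$. Dirichlet's theorem gives $1\le q\le R$ such that $qx$ and $qy$ are within $CR^{-1/2}$ of $2\pi\Z$. Then $S^q-I$ has norm $O(R^{-1/2})$. Fix $d=d(K)$ so large that $|(S^q-I)^d\alpha|\le1/4$, and put
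\[
A_j=|(S^{2^jq}-I)^d\alpha|.
\]

Since $s$ is good, $\vartheta=\dist(qx,2\pi\Z)\ge1/(2an)$. Choose $j_*$ with $\pi/2<2^{j_*}\vartheta\le\pi$. Then $h_*=2^{j_*}q\le2\pi Ran=o(n)$. The first block of $S^{h_*}-I$ is $(\e^{\ii h_*x}-1)I+o(1)$, and $|\e^{\ii h_*x}-1|\ge\sqrt2$. So $A_{j_*}\ge|\alpha|/2$. Also $A_{j+1}\le3^dA_j$ for $j<j_*$, because $S^{2h}-I=(S^h+I)(S^h-I)$. The largest $j\le j_*$ with $A_j\le1/4$ therefore satisfies
\[
A_j\ge\min(|\alpha|/2,\,3^{-d}/4).
\]

For this $j$ put $h=2^jq$ and $\alpha'=(S^h-I)^d\alpha$. For $k\le n/2$ we have $k+dh\le n$ and $|u_k(\alpha')|\le1/2$. Hence
\[
|u_k(\alpha')|=\|u_k(\alpha')\|\le\sum_{l=0}^d\binom dl\|u_{k+lh}(\alpha)\| .
\]
Square, sum over $k\le n/2$ and apply \eqref{e:l2} to $\alpha'$. This gives $cnA_j^2\le4^d\sum_{k\le n}\|u_k(\alpha)\|^2$.
\end{proof}

The second lemma is a standard smoothing inequality.

\begin{lemma}\label{l:smooth}
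Let $\mu$ be a complex measure on $\R^4$ with $\int(1+|x|)^{2p+5}\dd|\mu|\le M$. Suppose that $|\hat\mu(\theta)|\le\eps$ for $|\theta|\le\Lambda$, where $\Lambda\ge1$. Then
\[
\Bigl|\int F\dd\mu\Bigr|\le C_{p,M}\,[F]_p\bigl(\Lambda^{-1}+\eps^{1/2}\Lambda^2\bigr).
\]
\end{lemma}

\begin{proof}
Assume $[F]_p=1$. Take an even Schwartz function $k$ of integral $1$ whose Fourier transform is supported in the unit ball, and put $k_\Lambda(x)=\Lambda^4k(\Lambda x)$. Then $|F*k_\Lambda-F|\le C\Lambda^{-1}(1+|x|)^p$, which accounts for the first term. Next, $\int F*k_\Lambda\dd\mu=\int Fg\dd x$ with $g=\mu*k_\Lambda$. Fourier inversion gives $\sup|g|\le C\eps\Lambda^4$, and $\int(1+|x|)^{2p+5}|g|\le CM$. By the Cauchy--Schwarz inequality,
\[
\int(1+|x|)^p|g|\le\Bigl(\int(1+|x|)^{2p+5}|g|\Bigr)^{1/2}\Bigl(\int\frac{|g|}{(1+|x|)^5}\Bigr)^{1/2}\le C\eps^{1/2}\Lambda^2 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
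\bibitem{AN} A. Aguirre and H. H. Nguyen, Central limit theorem for real zeros of random Weyl polynomials with general coefficients, arXiv:2609.06754.
\bibitem{AMPP} J. Angst, P. Mansanarez, V.-H. Pham and G. Poly, Roots of random trigonometric polynomials with heavy-tailed coefficients, arXiv:2612.30202.
\bibitem{AP} J. Angst and G. Poly, Fluctuations in Salem--Zygmund almost sure central limit theorem, arXiv:2111.12571.
\bibitem{Ar} M. A. Arcones, Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors, \emph{Ann. Probab.} 22 (1994).
\bibitem{ADL} J.-M. Aza\"is, F. Dalmao and J. R. Le\'on, CLT for the zeros of classical random trigonometric polynomials, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52 (2016).
\bibitem{ADLNP} J.-M. Aza\"is, F. Dalmao, J. R. Le\'on, I. Nourdin and G. Poly, Local universality of the number of zeros of random trigonometric polynomials with continuous coefficients, arXiv:1512.05583.
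\bibitem{AL} J.-M. Aza\"is and J. R. Le\'on, CLT for crossings of random trigonometric polynomials, \emph{Electron. J. Probab.} 18 (2013).
\bibitem{BCP} V. Bally, L. Caramellino and G. Poly, Non universality for the variance of the number of real roots of random trigonometric polynomials, \emph{Probab. Theory Related Fields} 174 (2019).
\bibitem{CN} N. A. Cook and H. H. Nguyen, Universality of the minimum modulus for random trigonometric polynomials, \emph{Discrete Anal.} (2021).
\bibitem{CP} L. Coutin and L. Peralta, Rates of convergence for the number of zeros of random trigonometric polynomials, arXiv:2101.12386.
\bibitem{DNN} Y. Do, H. H. Nguyen and O. Nguyen, Random trigonometric polynomials: universality and non-universality of the variance for the number of real roots, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 58 (2022).
\bibitem{Fe} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.
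\bibitem{Fl} H. Flasche, Expected number of real roots of random trigonometric polynomials, \emph{Stochastic Process. Appl.} 127 (2017).
\bibitem{GW} A. Granville and I. Wigman, The distribution of the zeros of random trigonometric polynomials, \emph{Amer. J. Math.} 133 (2011).
\bibitem{HSW} A. Huang, Z. Su and X. Wang, A quantitative CLT for the zeros of random trigonometric polynomials, arXiv:2610.16986.
\bibitem{IKM} A. Iksanov, Z. Kabluchko and A. Marynych, Local universality for real roots of random trigonometric polynomials, \emph{Electron. J. Probab.} 21 (2016), no.~63; arXiv:1601.05740.
\bibitem{Ka} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.
\bibitem{KS} S. V. Konyagin and W. Schlag, Lower bounds for the absolute value of random polynomials on a neighborhood of the unit circle, \emph{Trans. Amer. Math. Soc.} 351 (1999).
\bibitem{KL} M. F. Kratz and J. R. Le\'on, Hermite polynomial expansion for non-smooth functionals of stationary Gaussian processes: crossings and extremes, \emph{Stochastic Process. Appl.} 66 (1997).
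\bibitem{NZ} H. H. Nguyen and O. Zeitouni, Exponential concentration for the number of roots of random trigonometric polynomials, arXiv:1912.12051.
\bibitem{NV} O. Nguyen and V. Vu, Roots of random functions: a framework for local universality, \emph{Amer. J. Math.} 144 (2022).
\bibitem{Sl} E. Slud, Multiple Wiener--It\^o integral expansions for level-crossing-count functionals, \emph{Probab. Theory Related Fields} 87 (1991).
\end{thebibliography}

\end{document}
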